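\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Coend}{Coend}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\dtop}{\delta_{\mathrm{Top}}}
\newcommand{\SC}{\mathcal{SC}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[de]{Remark}
\newtheorem{exple}[de]{Example}
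\theoremstyle{plain}
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\numberwithin{equation}{section}

\title{Lattice path operads in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the condensation of every coloured lattice path operad defined by bounds on the complexity of pairs of letters. This gives set-theoretic models for the Swiss Cheese operad of any simplicial fan, in particular for corners of any codimension, and for all the extended Swiss Cheese operads. Each of these topological operads is the $\infty$-operadic localization of its model at the cosimplicial operators, and totalization is a Quillen equivalence between the algebras over the model and over its condensation.
\end{abstract}

\section{Introduction}

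Voronov's Swiss Cheese operad $\SC_m$ \cite{Vor} is the operad of little discs in a half-space. It has two kinds of relatives in higher codimension that concern us here. In the extended Swiss Cheese operad $\ca{ESC}_{p,m}$ of Turchin and Willwacher \cite{Wil}, some discs are centred on a subspace $\R^p\subset\R^m$. In the Swiss Cheese operads with corners (see \cite{CS}), the half-space is replaced by $\R^p\times[0,\infty)^q$. More generally, a simplicial fan $\Sigma$ has a Swiss Cheese operad $\SC_\Sigma$ with one colour for each cone. Our purpose is to give combinatorial models for all these operads, and to show that the models account for all of their algebras.

\medskip

Following McClure and Smith \cite{MS}, Batanin and Berger \cite{BB} introduced the lattice path operad and proved that its $m$-th filtration stage $\ca L_m$ condenses to an $E_m$-operad. Quesney \cite[Theorem 1.2]{Que} constructed relative versions $\ca{RL}_m$ and $\ca{RL}'_m$, whose topological and chain condensations are weakly equivalent to $\SC_m$ and $C_*(\SC_m)$. Other models of Voronov's operad by condensation are due to Dolgushev, Tamarkin and Tsygan \cite{DTT} for $m=2$, and to De Leger \cite{DL} in higher dimensions. These results concern a single wall of codimension one.

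A lattice path is a word with vertical bars. We give each letter a \emph{type}, and we allow an alternating subsequence $ijij\cdots$ to have at most $d(s,t)$ switches, where $s$ and $t$ are the types of $i$ and $j$. If $d$ is a \emph{complexity system} (Definition \ref{de:system}), this defines a coloured operad $\ca L_d$ in sets. Let $\dtop$ and $\delta_\Z$ be the cosimplicial objects of standard simplices in spaces and in chain complexes.

\begin{theo}\label{th:geom}
Consider one of the following two situations.
\begin{enumerate}
\item $\ca P=\SC_\Sigma$ for a simplicial fan $\Sigma$. The types are the cones, seen as sets of numbered generators, and $d(s,t)$ is the greatest length of an increasing sequence whose odd-numbered terms lie in $s$ and whose even-numbered terms lie in $t$.
\item $\ca P$ is the operad of little $m$-discs centred on the members of a flag of subspaces, for instance $\ca P=\ca{ESC}_{p,m}$. The types are the dimensions of the subspaces, and $d(s,t)=\max(s,t)$.
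\end{enumerate}
Then $\Coend_{\ca L_d}(\dtop)$ is weakly equivalent to $\ca P$, and $\Coend_{\ca L_d}(\delta_\Z)$ is weakly equivalent to $C_*(\ca P)$.
\end{theo}

Quesney's theorem is the case of a half-space; his two filtrations come from two numberings of its generators (Example \ref{ex:RL}). We deduce Theorem \ref{th:geom} from a result that holds for every $d$. It involves an explicit operad $\ca D_d$ of little discs in which $d$ restricts the directions that separate two discs.

\begin{theo}\label{th:general}
For every complexity system $d$, the operad $\Coend_{\ca L_d}(\dtop)$ is weakly equivalent to $\ca D_d$, and $\Coend_{\ca L_d}(\delta_\Z)$ is weakly equivalent to $C_*(\ca D_d)$.
\end{theo}

In other ambient categories, the comparison theorems of \cite{BB,Que} assume a property called strong $\delta$-reductivity. The next result is a universal property, valid in every ambient category without such an assumption. An $\ca L_d$-algebra has an underlying cosimplicial object for each type. We call the algebra \emph{locally constant} if all the cosimplicial operators are equivalences.

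\begin{theo}\label{th:loc}
For every complexity system $d$ there is a map of $\infty$-operads $q:\ca L_d\to\ca D_d$ such that, for every symmetric monoidal $\infty$-category $\ca V$, the functor
\[q^*:\Alg_{\ca D_d}(\ca V)\longrightarrow\Alg_{\ca L_d}(\ca V)\]
is fully faithful, with essential image the locally constant algebras. If $\ca V$ is presentably symmetric monoidal, then $q^*$ has a right adjoint, which is totalization on underlying objects.
\end{theo}

Every $\infty$-operad is a localization of some discrete operad \cite{Pra}; the point here is that the lattice path operad is one that works. In spaces we also obtain a strict statement.

\begin{theo}\label{th:Quillen}
For every complexity system $d$, topological $\ca L_d$-algebras form a model category in which a map is a weak equivalence or a fibration if and only if its totalization is one. The functor
\[\Tot:\Alg_{\ca L_d}(\Top)\longrightarrow\Alg_{\Coend_{\ca L_d}(\dtop)}(\Top)\]
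is a right Quillen equivalence. Every $\Coend_{\ca L_d}(\dtop)$-algebra is weakly equivalent to the totalization of a locally constant $\ca L_d$-algebra.
\end{theo}

For one type, such a Quillen equivalence was announced in the introduction of \cite{MS}, where cosimplicial spaces are augmented. We know of no published proof. To our knowledge, Theorems \ref{th:loc} and \ref{th:Quillen} are new already for $\ca{RL}_m$.

\paragraph{Outline of the paper.}
Section \ref{sec:prel} recalls condensation and defines complexity systems. In Section \ref{sec:cells} we decompose $\ca D_d$ into cells and compare it with the operads of fans and flags. Section \ref{sec:L} introduces $\ca L_d$ and proves Theorems \ref{th:geom} and \ref{th:general}. Theorems \ref{th:loc} and \ref{th:Quillen} are proved in Sections \ref{sec:loc} and \ref{sec:alg}, which are independent of each other.

\section{Preliminaries}\label{sec:prel}

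Operads are symmetric and coloured, and may have nullary operations. Their inputs are indexed by finite sets. A weak equivalence of operads is the identity on colours and a weak equivalence on each object of operations.

We write $\Top$ for the category of $\Delta$-generated spaces, which is cartesian closed and locally presentable \cite{FR}. Passing to the $\Delta$-generated topology does not change the singular complex of a space. Chain complexes are unbounded, and $C_*$ denotes normalized chains.

\subsection{Condensation}

Let $\mathbf C$ be $\Top$ or the category of chain complexes, and let $\delta$ be $\dtop=\Delta^\bullet$ or $\delta_\Z=C_*(\Delta[\bullet])$ accordingly. Put $\Tot X=\Hom_\Delta(\delta,X)$. The totalization of a constant cosimplicial object is its value.

Let $T$ be a set of \emph{types}. A \emph{profile} $(\bt;u)$ consists of a finite family $\bt=(t_i)_{i\in I}$ of types and a type $u$. We write $\Aut(\bt)$ for the group of type-preserving permutations of $I$. Let $\ca O$ be an operad in $\mathbf C$ with colours $T\times\mathbb N$, such that for each $t$ the unary operations between the colours $(t,n)$ form the category $\Delta$. Set
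\[
\xi(\ca O)(\bt;u)^n=\ca O\big((t_i,-)_{i\in I};(u,n)\big)\otimes_{\Delta^I}\delta^{\otimes I},
\qquad
\Coend_{\ca O}(\delta)(\bt;u)=\Tot\xi(\ca O)(\bt;u).
\]
Then $\Coend_{\ca O}(\delta)$ is a $T$-coloured operad, the \emph{condensation} of $\ca O$. The composite $f\circ_i g$ is obtained by applying $f$, then $g$ to the $i$-th factor $\delta$, then the composition of $\ca O$. The last two steps make $\xi(\ca O)$ a right module over $\Coend_{\ca O}(\delta)$. If $X$ is an $\ca O$-algebra, then $\Tot X=(\Tot X_t)_{t\in T}$ is a $\Coend_{\ca O}(\delta)$-algebra. See \cite[Section 1]{BB} for one type, \cite[Section 2]{Que} for two, and \cite[Section 1]{DL} in general.

\subsection{Complexity systems}

Fix $m\geq1$. A \emph{bound} on a finite set $I$ is a family $e=(e_{ij})_{i\neq j}$ of elements of $\{0,\dots,m\}$ with $|e_{ij}-e_{ji}|\leq1$. Bounds are ordered entrywise. A bound is \emph{strict} if the relation ``$i$ precedes $j$ when $e_{ij}>e_{ji}$'' is a total order on $I$.

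For bounds $e$ on $I$ and $e'$ on $J$, and for $i\in I$, let $e\circ_ie'$ be the bound on $(I\setminus i)\sqcup J$ which restricts to $e$ on $I\setminus i$ and to $e'$ on $J$, and whose entries at $(j,k)$ and $(k,j)$ are $e_{ji}$ and $e_{ij}$ for $j\in I\setminus i$, $k\in J$. If $e$ and $e'$ are strict, so is $e\circ_ie'$.

\begin{de}\label{de:system}
A \emph{complexity system} consists of a preordered set of types $(T,\preceq)$ and numbers $d_u(s,t)\in\{0,\dots,m\}$, defined for $s,t\preceq u$, such that
\[|d_u(s,t)-d_u(t,s)|\leq1,\qquad d_u(s,t)\leq d_{u'}(s',t')\quad\text{if } s'\preceq s,\ t'\preceq t,\ u\preceq u'.\]
We write $d(s,t)$ when there is no dependence on $u$.
\end{de}

A profile $(\bt;u)$ is \emph{admissible} if $t_i\preceq u$ for all $i$. It then determines the bound $d(\bt;u)_{ij}=d_u(t_i,t_j)$, and the second axiom gives
\begin{equation}\label{eq:mono}
d(\bt;u)\circ_i d(\bs;t_i)\leq d(\bt\circ_i\bs;u).
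\end{equation}

Suppose that an operad $\ca P$ has subobjects $\ca P[e]\subset\ca P(I)$ which increase with $e$, are compatible with bijections and units, and satisfy $\ca P[e]\circ_i\ca P[e']\subset\ca P[e\circ_ie']$. By \eqref{eq:mono}, we get an operad $\ca P_d$ by setting
\begin{equation}\label{eq:Pd}
\ca P_d(\bt;u)=\ca P[d(\bt;u)]\quad\text{if $(\bt;u)$ is admissible},\qquad \ca P_d(\bt;u)=\emptyset\quad\text{otherwise}.
\end{equation}

\begin{exple}
The strict bounds form Berger's complete graph operad $\ca K_m$ \cite{Ber}: the edge between $i$ and $j$ has weight $\max(e_{ij},e_{ji})$ and is directed by the total order. Let $\ca K[e]$ be the poset of strict bounds $\alpha\leq e$. Then \eqref{eq:Pd} defines an operad $\ca K_d$ in posets. We write $|\ca K_d|$ for the operad of classifying spaces.
\end{exple}

\section{Cellular decompositions of operads of little discs}\label{sec:cells}

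\subsection{Configurations of points}

Fix a basis $\phi_1,\dots,\phi_m$ of the linear forms on $\R^m$. For $v\neq0$, let $l$ be the first index with $\phi_l(v)\neq0$. Put $a(v)=l$ if $\phi_l(v)>0$, and $a(v)=l-1$ otherwise. Put $a(0)=\infty$. For a bound $e$ on $I$, set
\[F[e]=\{x\in(\R^m)^I\mid a(x_j-x_i)\leq e_{ij}\text{ for all }i\neq j\}.\]
With $v=x_j-x_i$, the two conditions on the pair $\{i,j\}$ amount to
\begin{align}
&(\phi_1,\dots,\phi_k)(v)\neq0&&\text{if }e_{ij}=e_{ji}=k,\label{eq:sphere}\\
&(\phi_1,\dots,\phi_{k-1})(v)\neq0\ \text{ or }\ \phi_k(v)>0&&\text{if }e_{ij}=e_{ji}+1=k.\label{eq:hemi}
\end{align}
Hence $F[e]$ is open in the configuration space $\Conf_I(\R^m)$. The following lemma is a blockwise form of Berger's contraction of the cells.

\begin{lem}\label{lem:blocks}
Let $I=I_1\sqcup\dots\sqcup I_r$. Suppose that $e_{ij}>e_{ji}$ whenever $i\in I_b$, $j\in I_c$ and $b<c$. Then the inclusion $F[e]\subset\prod_bF[e|_{I_b}]$ is a homotopy equivalence. In particular, $F[\alpha]$ is contractible if $\alpha$ is strict.
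\end{lem}
\begin{proof}
Let $F'$ be the product. Let $F''\subset F'$ be the subspace where $\phi_l(x_j-x_i)>0$ for all $l$ and all $i,j$ as in the statement. Then $F''\subset F[e]\subset F'$.

For $x\in F'$ choose, continuously in $x$, a positive number $\lambda$ greater than every $|\phi_l(x_j-x_i)|$. Successively for $l=m,\dots,1$, translate each block $I_b$ at constant speed so that its $\phi_l$-coordinates increase by $b\lambda$, the other coordinates being fixed. This is a homotopy from the identity of $F'$ to a map into $F''$, and it preserves $F''$.

It also preserves $F[e]$. Indeed, the steps $l>k$ do not affect condition \eqref{eq:hemi}, the step $l=k$ increases $\phi_k(v)$ to a positive value, and the later steps leave $\phi_k(v)$ fixed. So both inclusions of $F''$ are homotopy equivalences. For the last assertion, take the blocks to be singletons.
\end{proof}

\subsection{The operad $\ca D_d$}

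Let $\B$ be the open unit ball of a Euclidean space. A \emph{little disc} is a map $h:\B\to\B$, $h(y)=x+ry$, with $r>0$; we also denote it by $(x,r)$. Let $\ca D[e]$ be the space of families $(h_i)_{i\in I}$ of little $m$-discs such that $\prod_ih_i(\B)\subset F[e]$. The function $a$ is invariant under positive dilations, so $\ca D[e]\circ_i\ca D[e']\subset\ca D[e\circ_ie']$. Thus \eqref{eq:Pd} defines a topological operad $\ca D_d$.

Let $G$ be a space of configurations that is stable under positive dilations. Call $E\subset G\times(0,\infty)^I$ a \emph{thickening} of $G$ if, for the open unit ball $U$ of some norm on the ambient space of $G$:
\begin{itemize}
\item $E$ lies over $G\cap U$ and is stable under decreasing the radii;
\item each point of $G\cap U$ has a neighbourhood $V$ in $G$ with $V\times(0,\varepsilon]^I\subset E$ for some $\varepsilon>0$.
\end{itemize}
For example, $\ca D[e]$ is a thickening of $F[e]$, because $F[e]$ is open.

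\begin{lem}\label{lem:thick}
The projection from a thickening of $G$ to $G$ is a homotopy equivalence.
\end{lem}
\begin{proof}
A partition of unity gives a section of $E\to G\cap U$ with all radii equal to some $\rho(x)$. Deform each $r_i$ linearly to $\min(r_i,\rho(x))$ and then to $\rho(x)$. This retracts $E$ onto the section. The homotopy $x\mapsto x/(1+\tau\|x\|)$, $0\leq\tau\leq1$, shows that $G\cap U\subset G$ is a homotopy equivalence.
\end{proof}

We compare $\ca D_d$ with $\ca K_d$ by means of open cells, as Beuckelmann and Moerdijk \cite{BeM} do for the little cubes.

\begin{prop}\label{prop:DK}
The operads $\ca D_d$ and $|\ca K_d|$ are weakly equivalent. In particular, the weak homotopy type of $\ca D_d$ does not depend on the basis $\phi$.
\end{prop}
\begin{proof}
Let $\widehat{\ca D}[e]=\hocolim_{\alpha\in\ca K[e]}\ca D[\alpha]$. This is the classifying space of the topological poset of pairs $(\alpha,h)$ with $h\in\ca D[\alpha]$. Such pairs compose componentwise, so we get maps of operads $\ca D_d\leftarrow\widehat{\ca D}_d\to|\ca K_d|$. The second is a weak equivalence by Lemmas \ref{lem:blocks} and \ref{lem:thick}.

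For the first, by Lemma \ref{lem:thick} it suffices to consider $\hocolim_{\alpha\in\ca K[e]}F[\alpha]\to F[e]$. A space is the homotopy colimit of a diagram of open subsets if, for every point, the subcategory indexing the subsets that contain the point is weakly contractible \cite[Theorem A.3.1]{HA}. For $x\in F[e]$, the bound $(a(x_j-x_i))_{i\neq j}$ is strict, its order being lexicographic. It is the least $\alpha\in\ca K[e]$ with $x\in F[\alpha]$, so the criterion applies.
\end{proof}

\subsection{The Swiss Cheese operad of a simplicial fan}\label{sec:fan}

Let $\pi:\R^m\to\R^n$ be a linear map; the images of the basis vectors are the \emph{generators}. For $s\subset\{1,\dots,m\}$, let $\R^s$ be the corresponding coordinate subspace. For $u\subset s$ put
\[\widetilde S_{s,u}=\{x\in\R^s\mid x_b>0\text{ for }b\in s\setminus u\},\qquad S_{s,u}=\pi(\widetilde S_{s,u}),\]
and put $S_{s,u}=\emptyset$ if $u\not\subset s$.

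A \emph{simplicial fan} $\Sigma$ consists of $\pi$ and a family $T$ of subsets of $\{1,\dots,m\}$ with a least member $P$, subject to three conditions: if $P\subset s\subset t$ and $t\in T$, then $s\in T$; the map $\pi$ is injective on $\R^s$ for each $s\in T$; and the cones $S_{s,P}$, $s\in T$, are pairwise disjoint. The generators in $P$ span the lineality space. The fan need not be complete.

For fixed $u\in T$, the cones $S_{s,u}$, $s\in T$, are also pairwise disjoint, as one sees by adding a large multiple of the sum of the generators in $u$. They form the local model of $\Sigma$ along the cone $u$.

\begin{de}
The space $\SC_\Sigma(\bt;u)$ consists of the families $(h_i)_{i\in I}$ of little $n$-discs with disjoint images that respect the local models:
\begin{equation}\label{eq:strat}
h_i^{-1}(S_{s,u})=S_{s,t_i}\cap\B\qquad\text{for all }s\in T.
\end{equation}
These spaces form a $T$-coloured operad under composition of discs.
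\end{de}

If $\pi$ is the identity and $T$ consists of all sets containing $P$, this is the little discs operad of the corner $\R^{|P|}\times[0,\infty)^{m-|P|}$. For $|P|=m-1$ it is Voronov's operad $\SC_m$, with nullary operations.

Taking $s=t_i$ in \eqref{eq:strat} shows that the centre of $h_i$ lies in $S_{t_i,u}$; in particular $t_i\supset u$. Conversely, let $x\in S_{t,u}$. If $s\supset t$, then $S_{s,u}-x$ and $S_{s,t}$ agree near $0$. Otherwise $x$ is not in the closure of $S_{s,u}$, which is the union of the $S_{s',u}$ with $s'\subset s$. So \eqref{eq:strat} holds for small radii, locally uniformly in the centre. Hence $\SC_\Sigma(\bt;u)$ is a thickening of $\prod_s\Conf_{I_s}(S_{s,u})$, where $I_s=\{i\mid t_i=s\}$.

Order the types by $s\preceq u\iff s\supset u$, and set
\begin{equation}\label{eq:dfan}
d(s,t)=\max\{l\geq0\mid\text{there are }b_1<\dots<b_l\text{ with }b_1,b_3,\ldots\in s\text{ and }b_2,b_4,\ldots\in t\}.
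\end{equation}

\begin{lem}\label{lem:gray}
Formula \eqref{eq:dfan} defines a complexity system with $d(s,s)=|s|$. The relation $d(s,t)>d(t,s)$ is a strict total order on $T$.
\end{lem}
\begin{proof}
Monotonicity and the value of $d(s,s)$ are clear. A longest sequence is found greedily, by always choosing the least possible term. Let $s\neq t$, and let $b$ be the least element of their symmetric difference. The greedy sequences for $(s,t)$ and $(t,s)$ both begin with all the elements of $s$ smaller than $b$. Then one of them needs an element of $s$ and the other an element of $t$, so exactly one of them takes $b$. After that they need an element of the same set, and their remaining terms coincide.

Hence $d(s,t)-d(t,s)=\pm1$, with sign $+$ exactly when $|s\cap\{1,\dots,b\}|$ is odd. The relation is therefore the lexicographic comparison of the sequences $(|s\cap\{1,\dots,c\}|\bmod2)_{1\leq c\leq m}$.
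\end{proof}

To realize $d$ geometrically, we use the Vandermonde basis
\begin{equation}\label{eq:vdm}
\phi_k(v)=(-1)^k\sum_{b=1}^m b^{k-1}v_b,\qquad1\leq k\leq m.
\end{equation}
The proof of the next lemma is the sign-change argument familiar from cyclic polytopes.

\begin{lem}\label{lem:sign}
For the basis \eqref{eq:vdm}, if $x\in\widetilde S_{s,u}$ and $y\in\widetilde S_{t,u}$ are distinct, then $a(y-x)\leq d(s,t)$.
\end{lem}
\begin{proof}
Put $v=y-x$. If $b\notin s$, then $x_b=0\leq y_b$. So $v_b<0$ implies $b\in s$, and likewise $v_b>0$ implies $b\in t$. Split the nonzero coordinates of $v$ into $k$ maximal runs of constant sign, and let $\epsilon$ be the sign of the first run. Choosing one index in each run gives $d(s,t)\geq k$ if $\epsilon<0$. Omitting the first run gives $d(s,t)\geq k-1$ if $\epsilon>0$.

Choose real numbers $z_1<\dots<z_{k-1}$ that separate the runs, and let $Q(z)=\prod_l(z_l-z)$. Then $\sum_bQ(b)v_b$ is nonzero with sign $\epsilon$. This sum is $-\phi_k(v)$ plus a linear combination of $\phi_1(v),\dots,\phi_{k-1}(v)$. If one of the latter is nonzero, then $a(v)\leq k-1$. Otherwise $\phi_k(v)$ has sign $-\epsilon$, so $a(v)=k$ if $\epsilon<0$ and $a(v)=k-1$ if $\epsilon>0$.
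\end{proof}

\begin{prop}\label{prop:fan}
For the system \eqref{eq:dfan}, the operads $\SC_\Sigma$ and $\ca D_d$ are weakly equivalent.
\end{prop}
\begin{proof}
We use the basis \eqref{eq:vdm}. Let $\ca G(\bt;u)$ be the space of those $(x_i,r_i)_i\in\ca D_d(\bt;u)$ for which $x_i\in\R^{t_i}$ and $(\pi x_i,r_i)_i\in\SC_\Sigma(\bt;u)$. Little discs compose by $(x,r)(x',r')=(x+rx',rr')$, and $\pi$ is linear. So $\ca G$ is an operad, with maps $\SC_\Sigma\leftarrow\ca G\to\ca D_d$.

Fix an admissible profile. Put $e=d(\bt;u)$ and $G=\prod_s\Conf_{I_s}(\widetilde S_{s,u})$. By Lemma \ref{lem:sign}, $G\subset F[e]$. It follows that $\ca G(\bt;u)$ is a thickening of $G$, for the norm $\max_i\max(\|x_i\|,\|\pi x_i\|)$. Since $\pi$ maps $G$ homeomorphically onto $\prod_s\Conf_{I_s}(S_{s,u})$, the map $\ca G\to\SC_\Sigma$ is a weak equivalence by Lemma \ref{lem:thick}.

It remains to show that $G\subset F[e]$ is a weak equivalence. Consider
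\[G\longrightarrow F[e]\longrightarrow\prod_sF[e|_{I_s}]\longrightarrow\prod_s\Conf_{I_s}(\R^{|s|}),\]
where the last map applies $(\phi_1,\dots,\phi_{|s|})$ to the points of type $s$. The middle map is a homotopy equivalence by Lemmas \ref{lem:blocks} and \ref{lem:gray}. The last is a trivial vector bundle by \eqref{eq:sphere}. By Vandermonde's determinant, $(\phi_1,\dots,\phi_{|s|})$ is an isomorphism on $\R^s$, so it identifies $\widetilde S_{s,u}$ with a nonempty convex open subset of $\R^{|s|}$. The composite is therefore a homotopy equivalence, and so is the first map.
\end{proof}

\subsection{The extended Swiss Cheese operads}

Let $T\subset\{0,\dots,m\}$, with $s\preceq u\iff s\geq u$, and let $\R^s\subset\R^m$ now be spanned by the first $s$ basis vectors. For an admissible profile, let $\ca{ESC}_T(\bt;u)$ be the space of families of disjoint little $m$-discs with centres $x_i\in\R^{t_i}$. Other profiles have no operations. For $T=\{p,m\}$ this is the operad $\ca{ESC}_{p,m}$ of \cite{Wil}.

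\begin{prop}\label{prop:flag}
For $d(s,t)=\max(s,t)$, the operads $\ca{ESC}_T$ and $\ca D_d$ are weakly equivalent.
\end{prop}
\begin{proof}
Let the $\phi_k$ be the standard coordinates. Fix an admissible profile, let $e=d(\bt;u)$, and let $G_I$ be the space of configurations with $x_i\in\R^{t_i}$. Then $G_I\subset F[e]$ by \eqref{eq:sphere}. The spaces of operations in
\[\ca{ESC}_T\longleftarrow\ca{ESC}_T\cap\ca D_d\longrightarrow\ca D_d\]
are thickenings of $G_I$, $G_I$ and $F[e]$. So it suffices to show that $G_I\subset F[e]$ is a weak equivalence. We use induction on $|I|$, the case $I=\emptyset$ being trivial.

Let $J$ be obtained from $I$ by removing an element whose type is the largest integer $p$ that occurs. Projection to $\R^p$ maps $F[e|_J]$ to $\Conf_J(\R^p)$. Let $E\to F[e|_J]$ be the pullback of the Fadell--Neuwirth bundle $\Conf_I(\R^p)\to\Conf_J(\R^p)$. Then $F[e]=E\times\R^{m-p}$ and $G_I=E|_{G_J}\times\{0\}$. Since $G_J\subset F[e|_J]$ is a weak equivalence, so is $G_I\subset F[e]$.
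\end{proof}

\section{The operad $\ca L_d$}\label{sec:L}

\subsection{Definition of the operad $\ca L_d$}

We use the description of the lattice path operad $\ca L$ by words \cite[2.2]{BB}. An element of $\ca L((n_i)_{i\in I};n)$ is a word in which each letter $i\in I$ occurs $n_i+1$ times, cut by $n$ bars into $n+1$ possibly empty pieces. The composite $w\circ_iw'$ replaces the successive occurrences of $i$ in $w$ by the successive pieces of $w'$. The unary operations form $\Delta$. At an input, faces delete an occurrence of a letter and degeneracies repeat one. At the output, cosimplicial operators merge pieces or insert empty ones.

Let $a_{ij}(w)$ be the largest $l$ such that the alternating word $ijij\cdots$ with $l+1$ letters is a subsequence of $w$. If $i$ first occurs before $j$, then $a_{ij}(w)=c_{ij}(w)$ and $a_{ji}(w)=c_{ij}(w)-1$, where $c_{ij}$ is the complexity index of \cite{BB}. Put
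\[\ca L[e]=\{w\mid a(w)\leq e\}.\]
For $w\in\ca L[e]$, the bound $a(w)$ is strict, and its order is that of first occurrences. We have the inequality observed in \cite{Que}:
\begin{equation}\label{eq:lax}
a(w\circ_iw')\leq a(w)\circ_ia(w').
\end{equation}
Indeed, the pattern of two letters of the same word is unchanged by substitution. If $j$ is a letter of $w$ and $k$ a letter of $w'$, an alternating subsequence in $j,k$ of the composite yields one in $j,i$ of $w$.

Thus \eqref{eq:Pd} defines an operad $\ca L_d$ in sets with colours $T\times\mathbb N$. For a single type and $d=m$, it is $\ca L_m$.

\begin{rmk}
Bounds are the most general conditions of bounded complexity on a pair of letters. Consider a set of words without bars in two letters $i,j$, of complexity at most $m$ and stable under faces and degeneracies. It is defined by $a(w)\leq e$, where $e_{ij}$ and $e_{ji}$ are the largest values of $a_{ij}$ and $a_{ji}$ on the set (zero if the set is empty). The monotonicity in Definition \ref{de:system} expresses stability under the unary operations that change types.
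\end{rmk}

\begin{exple}\label{ex:RL}
A half-space has a closed type $\{1,\dots,m\}$ and an open type $\{1,\dots,m\}\setminus\{r\}$, where $r$ is the number of the normal generator. By \eqref{eq:dfan}, two closed letters may switch $m$ times and two open letters $m-1$ times. If $r$ is odd, a closed and an open letter may switch $m$ times when the closed one comes first, and $m-1$ times otherwise. This is the operad $\ca{RL}_m$ of \cite{Que}. If $r$ is even, the two cases are exchanged and we get $\ca{RL}'_m$. (The remaining operad $\ca{RL}'_1$ is obtained from $\ca{RL}_1$ by reading words backwards.)
\end{exple}

\begin{exple}
For the quadrant, the values $d(s,t)$ are as follows, with $s$ indexing the rows.
\[\begin{array}{c|cccc}
&\{1\}&\{1,2\}&\{2\}&\emptyset\\\hline
\{1\}&1&2&2&1\\
\{1,2\}&1&2&2&1\\
\{2\}&1&1&1&1\\
\emptyset&0&0&0&0
\end{array}\]
\end{exple}

\subsection{The condensation of $\ca L_d$}

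Let $Y[e]^n$ be the realization of the $I$-fold simplicial set of words in $\ca L[e]$ with $n$ bars. Thus $\xi(\ca L_d)(\bt;u)=Y[d(\bt;u)]^\bullet$ for $\delta=\dtop$. A point of $Y[e]^n$ is a word with a nonnegative weight on each occurrence, such that every letter has total weight $1$. Occurrences of weight zero may be deleted, and equal neighbours with no bar between them may be merged.

The next lemma adapts two arguments of McClure and Smith \cite{MS}.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item If $I\neq\emptyset$, there is an isomorphism of cosimplicial spaces $Y[e]^\bullet\cong\Delta^\bullet\times Y[e]^0$, natural in $e$ and under bijections of $I$. If $I=\emptyset$, each $Y[e]^n$ is a point.
\item If $\alpha$ is strict, each $Y[\alpha]^n$ is contractible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Send a weighted word to the list of the weights of its pieces, divided by $|I|$, together with the word without its bars. This map is continuous and cosimplicial. It is bijective: its inverse cuts a weighted word at the prescribed places, splitting occurrences where needed, which does not change $a(w)$. Since the number of switches is bounded, there are finitely many nondegenerate words with $n$ bars. So both sides are compact Hausdorff in each degree.

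(2) Let $i$ be the first element for the order of $\alpha$, and let $w\in\ca L[\alpha]$. For $j\neq i$ we have
\[a_{ji}(iw)=a_{ji}(w),\qquad a_{ij}(iw)=a_{ji}(w)+1\leq\alpha_{ji}+1=\alpha_{ij}.\]
Hence $iw\in\ca L[\alpha]$. Multiply the weights of $i$ by $1-\tau$, and put an occurrence of $i$ of weight $\tau$ at the front. This is a homotopy from the identity to a map that factors through $Y[\alpha|_{I\setminus i}]^n$. We conclude by induction on $|I|$.
\end{proof}

As in \cite{BB,Que}, we replace \eqref{eq:lax} by a span of operads. Let $\widehat{\ca L}_d\subset\ca L_d\times\ca K_d$ consist of the pairs $(w,\alpha)$ with $a(w)\leq\alpha$, where $(w,\alpha)\leq(w',\alpha')$ means that $w=w'$ and $\alpha\leq\alpha'$. By \eqref{eq:lax}, this is an operad in posets with colours $T\times\mathbb N$. We identify posets with their nerves, and obtain maps of simplicial operads
\begin{equation}\label{eq:span}
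\ca L_d\xleftarrow{\ p\ }\widehat{\ca L}_d\xrightarrow{\ q\ }\ca K_d,\qquad q(t,n)=t.
\end{equation}

\begin{lem}\label{lem:key}
The map $p$ is a weak equivalence. For every profile and every $n$, the map $q$ induces a weak equivalence
\[\hocolim_{(n_i)\in(\Delta^{\mathrm{op}})^I}\widehat{\ca L}_d\big((t_i,n_i)_{i\in I};(u,n)\big)\longrightarrow\ca K_d(\bt;u).\]
\end{lem}
\begin{proof}
The fibre of $p$ over $w$ has the least element $a(w)$. The homotopy colimit is computed by geometric realization. For an admissible profile with bound $e$, the map therefore realizes to $\hocolim_{\alpha\in\ca K[e]}Y[\alpha]^n\to|\ca K[e]|$, and Lemma \ref{lem:Y}(2) applies. For other profiles both sides are empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
View \eqref{eq:span} in $\mathbf C$ by taking realizations or normalized chains. The maps $p$ and $q$, together with the augmentation $\delta\to1_{\mathbf C}$, give cosimplicial maps
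\begin{equation}\label{eq:xi}
\xi(\ca L_d)(\bt;u)\longleftarrow\xi(\widehat{\ca L}_d)(\bt;u)\longrightarrow\ca K_d(\bt;u),
\end{equation}
where the last object is constant. By Lemma \ref{lem:key}, they are weak equivalences in each cosimplicial degree. Their totalizations
\begin{equation}\label{eq:zigzag}
\Coend_{\ca L_d}(\delta)\longleftarrow\Coend_{\widehat{\ca L}_d}(\delta)\longrightarrow\ca K_d
\end{equation}
are maps of operads. For the second one, this holds because $q$ is a map of operads and every map from $\delta$ to a constant object factors uniquely through the augmentation.

In chain complexes, $\Tot$ is the product total complex of the conormalization. It preserves degreewise quasi-isomorphisms, since its finite truncations do and they form a tower of surjections. So \eqref{eq:zigzag} consists of weak equivalences.

In spaces, let $I\neq\emptyset$. By Lemma \ref{lem:Y}(1), the first two objects $X^\bullet$ of \eqref{eq:xi} are of the form $\Delta^\bullet\times X^0$. Hence $\Tot X=M\times X^0$, where $M=\Tot\Delta^\bullet$ is convex and nonempty. So \eqref{eq:zigzag} is equivalent to the degree $0$ part of \eqref{eq:xi}. For $I=\emptyset$ all three spaces are points.

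We conclude by Proposition \ref{prop:DK}, to whose zig-zag we apply singular chains in the chain case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
Combine Theorem \ref{th:general} with Propositions \ref{prop:fan} and \ref{prop:flag}.
\end{proof}

\begin{rmk}
The spaces of unary operations of $\ca D_d$ are empty or contractible. So no $\ca D_d$ models Idrissi's operad \cite{Idr}, in which the closed discs avoid $\R^p\subset\R^m$ and one space of unary operations is equivalent to $S^{m-p-1}$. We do not know whether Theorem \ref{th:geom}(1) has an analogue for every non-simplicial fan.
\end{rmk}

\section{The operad $\ca D_d$ as a localization}\label{sec:loc}

In this section, limits, colimits and mapping spaces are $\infty$-categorical. By Lemma \ref{lem:key} and Proposition \ref{prop:DK}, the span \eqref{eq:span} defines the map of $\infty$-operads $q:\ca L_d\to\ca D_d$. We work with its representative $\widehat{\ca L}_d\to\ca K_d$.

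The following criterion is a form of the calculus of fractions; compare \cite[Section 7.2]{Cis}. The use of monoidal envelopes to study operadic localizations appears in \cite{CC}.

\begin{lem}\label{lem:crit}
Let $f:\ca A\to\ca B$ be an essentially surjective functor of small $\infty$-categories that inverts a class $W$ of morphisms. Suppose that each object of $\ca A$ is a value of a diagram $x^\bullet:\ca J\to\ca A$ with arrows in $W$, where $\ca J$ is weakly contractible and
\[\colim_{\ca J^{\mathrm{op}}}\ca A(x^\bullet,y)\longrightarrow\colim_{\ca J^{\mathrm{op}}}\ca B(fx^\bullet,fy)\]
is an equivalence for all $y$. Then $\ca A[W^{-1}]\to\ca B$ is an equivalence.
\end{lem}
\begin{proof}
Let $\gamma:\ca A\to\ca A[W^{-1}]$ be the localization. On functors to spaces, $\gamma^*$ is fully faithful, and its essential image consists of the functors that invert $W$. Its left adjoint $\gamma_!$ sends $\ca A(x,-)$ to $\ca A[W^{-1}](\gamma x,-)$. By hypothesis, $H=\colim\ca A(x^\bullet,-)$ inverts $W$. So the unit $H\to\gamma^*\gamma_!H$ is an equivalence. This unit is the first map in
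\[\colim\ca A(x^\bullet,y)\longrightarrow\colim\ca A[W^{-1}](\gamma x^\bullet,\gamma y)\longrightarrow\colim\ca B(fx^\bullet,fy).\]
Hence the second map is an equivalence. The last two diagrams consist of equivalences and $\ca J$ is weakly contractible, so their colimits agree with each of their values. Thus $\ca A[W^{-1}]\to\ca B$ is fully faithful, and it is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
The symmetric monoidal envelope $\Env(\ca O)$ of an operad has the finite families of colours as objects, and its mapping spaces are
\[\Map\big((c_i)_{i\in I},(c'_j)_{j\in J}\big)=\coprod_{g:I\to J}\ \prod_{j\in J}\ca O\big((c_i)_{g(i)=j};c'_j\big).\]
Algebras over $\ca O$ in $\ca V$ are the same as symmetric monoidal functors $\Env(\ca O)\to\ca V$ \cite[Proposition 2.2.4.9]{HA}.

Let $W$ be the class of tensor products of cosimplicial operators in $\Env(\widehat{\ca L}_d)$. An object $(t_i,n_i)_{i\in I}$ is a value of the diagram $\Delta^I\to\Env(\widehat{\ca L}_d)$ obtained by varying the $n_i$. Colimits of spaces commute with coproducts, and with finite products in separate variables. So Lemma \ref{lem:key} verifies the hypothesis of Lemma \ref{lem:crit}, and $\Env(q)$ is a localization at $W$. As $W$ is stable under tensor products, $\Env(q)$ is also the symmetric monoidal localization \cite[Proposition 4.1.7.4]{HA}. That is, restriction along it identifies symmetric monoidal functors on $\Env(\ca K_d)$ with those on $\Env(\widehat{\ca L}_d)$ that invert $W$. This is the first assertion.

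Now let $\ca V$ be presentably symmetric monoidal. Both $\infty$-categories of algebras are then presentable, sifted colimits are computed on underlying objects, and free algebras are given by the usual formula \cite[Sections 3.1.3 and 3.2.3]{HA}. Let $L_n:\ca V^T\to\Alg_{\ca L_d}(\ca V)$ be left adjoint to $X\mapsto(X_t^n)_t$. For $V\in\ca V^T$, the algebras $L_nV$ form a simplicial object. Its realization $LV$ satisfies
\begin{equation}\label{eq:LV}
\Map(LV,X)\simeq\Map(V,\Tot X).
\end{equation}
A multisimplicial set has the same realization as its diagonal, so
\[(LV)_u^k\simeq\coprod_{\bt}\Big(Y[d(\bt;u)]^k\otimes\bigotimes_iV_{t_i}\Big)_{h\Aut(\bt)},\]
where $\bt$ runs over the isomorphism classes of families admissible for $u$. By Lemma \ref{lem:Y}(1), $LV$ is locally constant. By the first assertion and \eqref{eq:LV}, $L\simeq q^*\circ\mathrm{Free}$, where $\mathrm{Free}$ is the free $\ca D_d$-algebra functor.

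Since $L$ is a left adjoint, $q^*$ preserves finite coproducts of free algebras. It also preserves sifted colimits, and every algebra is the realization of a simplicial object of free algebras. So $q^*$ preserves all colimits and has a right adjoint $q_*$. Passing to right adjoints in $L\simeq q^*\circ\mathrm{Free}$ shows that the underlying object of $q_*X$ is $\Tot X$.
\end{proof}

\section{The algebras over $\ca L_d$}\label{sec:alg}

We return to strict algebras in $\Top$, and write $\ca E=\Coend_{\ca L_d}(\dtop)$ and $\xi=\xi(\ca L_d)$.

\subsection{The Quillen adjunction}

For a right $\ca E$-module $R$ and $V\in\Top^T$, put $R(V)=\coprod_\bt R(\bt)\times_{\Aut(\bt)}\prod_iV_{t_i}$. For an $\ca E$-algebra $A$, let $R\circ_{\ca E}A$ be the reflexive coequalizer of $R(\ca E(A))\rightrightarrows R(A)$.

By the definition of $\xi$, the algebra $\xi(V)$ is the free $\ca L_d$-algebra on the cosimplicial spaces $\Delta^\bullet\times V_t$. So maps $\xi(V)\to X$ correspond to maps $V\to\Tot X$, that is, to algebra maps $\ca E(V)\to\Tot X$. Reflexive coequalizers of algebras are computed on underlying spaces. Hence $\Tot$ has the left adjoint
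\[\Lambda A=\xi\circ_{\ca E}A.\]

Quillen's path object argument transfers a cofibrantly generated model structure along a right adjoint with locally presentable source, provided that every object of the source is fibrant and has a functorial path object \cite[2.5--2.6]{BM}. We apply it to the forgetful functor $\Alg_{\ca E}\to\Top^T$ and to $\Tot:\Alg_{\ca L_d}\to\Top^T$, with weak homotopy equivalences and Serre fibrations in $\Top$. Every space is fibrant. The algebra $X^{[0,1]}$ is a path object, because $\Tot(X^{[0,1]})=(\Tot X)^{[0,1]}$. This gives both model structures, and $\Lambda\dashv\Tot$ is a Quillen adjunction.

\subsection{The unit of the adjunction}

We have to commute $\Tot$, up to weak equivalence, with the colimits that build a cell algebra. This is possible because a point of $\Tot X$ lies over a single point of $X^0$.

A \emph{triple} $Z$ consists of a space $Z^\star$, a cosimplicial space $Z^\bullet$ and a cosimplicial map $\Delta^\bullet\times Z^\star\to Z^\bullet$. Colimits of triples, and products of a triple with a space, are formed componentwise. So we can speak of homotopies and of $h$-cofibrations, which are the maps with the homotopy extension property. Call $Z$ \emph{good} if the maps
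\[Z^\star\to\Tot Z^\bullet,\qquad\Tot Z^\bullet\to Z^0,\qquad Z^n\to Z^0\quad(n\geq0)\]
are all weak equivalences.

\begin{lem}\label{lem:good}
Good triples are closed under homotopy equivalences, coproducts, double mapping cylinders, and colimits of sequences of $h$-cofibrations.
\end{lem}
\begin{proof}
The functor $\Tot$ preserves homotopies. It preserves coproducts, since a cosimplicial map out of $\Delta^\bullet$ lands in one summand. This gives the first two assertions.

Let $Z$ be the double mapping cylinder of $Z'\leftarrow Z''\to Z'''$. The height is a map from $Z$ to the constant triple $[0,1]$, so it induces a map $\Tot Z^\bullet\to[0,1]$. Since $\Tot$ preserves pullbacks, the preimage of an open set $J\subset[0,1]$ is $\Tot Z_J^\bullet$, where $Z_J$ is the part of $Z$ over $J$. For $J=[0,1)$, $(0,1)$ and $(0,1]$, the triple $Z_J$ is homotopy equivalent to $Z'$, $Z''$ and $Z'''$ respectively, hence good. A map that is a weak equivalence over both members of an open cover by two sets, and over their intersection, is a weak equivalence \cite[Section 10.7]{May}. So $Z$ is good.

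The telescope of a sequence $Z_0\to Z_1\to\cdots$ is a double mapping cylinder of coproducts of the $Z_r$, so it is good. If the maps are $h$-cofibrations, then for every triple $Z'$ the spaces $\Map(Z_r,Z')$ form a tower of fibrations, whose limit is weakly equivalent to its homotopy limit. By the Yoneda lemma in the homotopy category, the map from the telescope to the colimit is a homotopy equivalence.
\end{proof}

Let $R$ be a right $\ca E$-module with values in triples. Call $R$ \emph{tame} if $R(\bt)\times_HQ$ is good for every family $\bt$, every subgroup $H\subset\Aut(\bt)$ and every $H$-space $Q$. Write $R[\bs]$ for the module $\bt\mapsto R(\bs\sqcup\bt)$, on which $\Aut(\bs)$ acts. If $R$ is tame, so is $R[\bs]\times_HQ$ for any $H\subset\Aut(\bs)$ and any $H$-space $Q$, because
\[\big(R(\bs\sqcup\bt)\times_HQ\big)\times_{H'}Q'=R(\bs\sqcup\bt)\times_{H\times H'}(Q\times Q').\]

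A \emph{cell algebra} is the colimit of a sequence $A_0\to A_1\to\cdots$ of $\ca E$-algebras, where $A_0$ is initial and $A_{k+1}=A_k\sqcup_{\ca E(S)}\ca E(D)$. Here $S\to D$ is a coproduct, depending on $k$, of boundary inclusions of discs, each placed in one type.

\begin{lem}\label{lem:cell}
If $R$ is tame and $A$ is a cell algebra, then the maps $R\circ_{\ca E}A_k\to R\circ_{\ca E}A_{k+1}$ are $h$-cofibrations, and $R\circ_{\ca E}A$ is good.
\end{lem}
\begin{proof}
We show by induction on $k$ that $R\circ_{\ca E}A_k$ is good for all tame $R$. For $k=0$ this triple is $R(\emptyset)$.

We use the standard filtration of a free extension by the number of arguments lying in $D$; see \cite[Section 18.2]{Fre} for right modules and \cite[Section 12]{EM} for colours. It writes $R\circ_{\ca E}A_{k+1}$ as the colimit of a sequence $Z_r$ with $Z_0=R\circ_{\ca E}A_k$. The map $Z_{r-1}\to Z_r$ is a pushout of the coproduct of the maps
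\begin{equation}\label{eq:layer}
(R[\bs]\times_H\partial Q)\circ_{\ca E}A_k\longrightarrow(R[\bs]\times_HQ)\circ_{\ca E}A_k.
\end{equation}
The coproduct runs over the unordered $r$-tuples of discs of $D$, with repetitions allowed. The family $\bs$ lists their types, $Q$ is their product, and $H$ is the group that permutes equal factors.

The convex body $Q$ is $H$-equivariantly the mapping cylinder of $\partial Q\to*$. So \eqref{eq:layer} is the inclusion of its source into the mapping cylinder of the map to $(R[\bs]\times_H*)\circ_{\ca E}A_k$. Both ends of this cylinder are good by the induction hypothesis. Hence $Z_{r-1}\to Z_r$ is an $h$-cofibration and, by induction on $r$, the triple $Z_r$ is a double mapping cylinder of good triples. By Lemma \ref{lem:good}, $R\circ_{\ca E}A_{k+1}$ is good. The map to it from $Z_0$ is an $h$-cofibration, being a sequential composite of such maps.

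Finally, $R\circ_{\ca E}-$ preserves sequential colimits, so Lemma \ref{lem:good} shows that $R\circ_{\ca E}A$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Quillen}]
For a type $u$, let $R_u(\bt)$ be the triple formed by $\ca E(\bt;u)$, $\xi(\bt;u)^\bullet$ and the evaluation map. This is a right $\ca E$-module. The triple $R_u\circ_{\ca E}A$ consists of $A_u$, $(\Lambda A)_u^\bullet$ and the map adjoint to the unit $A_u\to\Tot(\Lambda A)_u$.

The module $R_u$ is tame. Indeed, let $\bt$ be admissible and nonempty. By Lemma \ref{lem:Y}(1),
\[R_u(\bt)\times_HQ\cong(M\times N,\ \Delta^\bullet\times N),\qquad N=Y[d(\bt;u)]^0\times_HQ,\]
and this triple is good because $M=\Tot\Delta^\bullet$ is contractible. For the other families $\bt$, the triple is constant or empty. By Lemma \ref{lem:cell}, if $A$ is a cell algebra, then $A\to\Tot\Lambda A$ is a weak equivalence and $\Lambda A$ is locally constant.

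Every $\ca E$-algebra $A'$ receives a weak equivalence from a cell algebra $A$. To see this, run the first $\omega$ steps of the small object argument. By Lemma \ref{lem:cell} applied to the $R_u$, the maps $A_k\to A_{k+1}$ are $h$-cofibrations of underlying spaces. So the homotopy groups of $A$ are the colimits of those of the $A_k$, and $A\to A'$ is a weak equivalence. This proves the last assertion of the theorem.

Cell algebras are cofibrant, and $\Tot\Lambda$ preserves weak equivalences between cofibrant algebras by Ken Brown's lemma. So the unit is a weak equivalence at every cofibrant algebra. Since $\Tot$ preserves and detects weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

\subsection{The case $m=2$}

The $\ca L_2$-algebras are the multiplicative non-symmetric operads \cite[Proposition 2.14]{BB}. The $\ca{RL}_2$-algebras are the pairs $(\ca M,\ca Z)$ in which $\ca M$ is such an operad and $\ca Z$ is an $\ca M$-$\ca As$-bimodule under $\ca M$ \cite[Section 6]{Que}. Theorem \ref{th:Quillen} shows that these two constructions give all algebras up to weak equivalence.

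\begin{cor}
Every algebra over the $E_2$-operad $\Coend_{\ca L_2}(\dtop)$ is weakly equivalent to the totalization of a multiplicative operad. Every algebra over the model $\Coend_{\ca{RL}_2}(\dtop)$ of $\SC_2$ is weakly equivalent to $(\Tot\ca M,\Tot\ca Z)$ for a pair $(\ca M,\ca Z)$ as above.
\end{cor}

\begin{thebibliography}{BeM22}

\bibitem[BB09]{BB} M. Batanin and C. Berger, \emph{The lattice path operad and Hochschild cochains}, Contemp. Math. 504 (2009), 23--52.

\bibitem[Ber97]{Ber} C. Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

\bibitem[BM03]{BM} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem[BeM22]{BeM} A. Beuckelmann and I. Moerdijk, \emph{A small catalogue of $E_n$-operads}, arXiv:2212.03842.

\bibitem[CC24]{CC} D. Calaque and V. Carmona, \emph{Algebras over not too little discs}, arXiv:2407.18192.

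\bibitem[C\v S25]{CS} V. Carmona and A. \v Svraka, \emph{Additivity of constructible factorization algebras over manifolds with corners}, arXiv:2510.26504.

\bibitem[Cis19]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DL25]{DL} F. De Leger, \emph{A combinatorial approach to Kontsevich's Swiss cheese conjecture}, arXiv:2512.20167.

\bibitem[DTT11]{DTT} V. Dolgushev, D. Tamarkin and B. Tsygan, \emph{Proof of Swiss Cheese version of Deligne's conjecture}, Int. Math. Res. Not. (2011), 4666--4746.

\bibitem[EM06]{EM} A. Elmendorf and M. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

\bibitem[FR08]{FR} L. Fajstrup and J. Rosick\'y, \emph{A convenient category for directed homotopy}, Theory Appl. Categ. 21 (2008), 7--20.

\bibitem[Fre09]{Fre} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

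\bibitem[Idr18]{Idr} N. Idrissi, \emph{Formality of a higher-codimensional Swiss-Cheese operad}, arXiv:1809.07667.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[May99]{May} J. P. May, \emph{A concise course in algebraic topology}, University of Chicago Press, 1999.

\bibitem[MS04]{MS} J. McClure and J. Smith, \emph{Cosimplicial objects and little $n$-cubes, I}, Amer. J. Math. 126 (2004), 1109--1153.

\bibitem[Pra25]{Pra} F. Pratali, \emph{The root functor}, arXiv:2505.14288.

\bibitem[Que15]{Que} A. Quesney, \emph{The relative lattice path operad}, arXiv:1511.05826.

\bibitem[Vor99]{Vor} A. Voronov, \emph{The Swiss-cheese operad}, Contemp. Math. 239 (1999), 365--373.

\bibitem[Wil17]{Wil} T. Willwacher, \emph{(Non-)formality of the extended Swiss Cheese operads}, arXiv:1706.02945.

\end{thebibliography}

\end{document}
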